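\documentclass{amsart}

\usepackage{amsmath,amsthm,amssymb,amsfonts}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prp}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem*{qst}{Question}
\newtheorem*{thmA}{Theorem A}
\newtheorem*{thmB}{Theorem B}
\newtheorem*{thmC}{Theorem C}

\theoremstyle{definition}
\newtheorem{dfn}[thm]{Definition}

\theoremstyle{remark}
\newtheorem{exm}[thm]{Example}

\newcommand{\CF}{\mathcal{F}}
\newcommand{\CM}{\mathcal{M}}
\newcommand{\BF}{\mathbb{F}}
\newcommand{\BZ}{\mathbb{Z}}
\newcommand{\bG}{\mathbf{G}}
\newcommand{\bT}{\mathbf{T}}
\newcommand{\Hom}{\operatorname{Hom}}
\newcommand{\Aut}{\operatorname{Aut}}
\newcommand{\Out}{\operatorname{Out}}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\SL}{\operatorname{SL}}
\newcommand{\GL}{\operatorname{GL}}
\newcommand{\AGL}{\operatorname{AGL}}
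\newcommand{\Br}{\operatorname{Br}}
\newcommand{\la}{\langle}
\newcommand{\ra}{\rangle}
\newcommand{\ol}{\overline}
\newcommand{\wt}{\widetilde}

\begin{document}
\title{Exotic K\"ulshammer--Puig pairs and symmetric groups}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
For $p\geq 5$ we classify the compatible families of second cohomology classes on the $p$-fusion systems of the symmetric groups, and we decide which of them are the K\"ulshammer--Puig classes of a block. In degrees $p^2\leq n<p^2+2p$ there are two families that belong to no block of any finite group. Thus a K\"ulshammer--Puig pair can be exotic although its fusion system is not.
\end{abstract}

\maketitle

\section{Introduction.}\label{section:intro}

In \cite{KP1990}, K\"ulshammer and Puig described extensions of nilpotent blocks by means of twisted group algebras. Their theory attaches to every block of a finite group a family of second cohomology classes. These classes and the fusion system of the block are the local data in terms of which the weight conjectures of Alperin and Robinson are stated.

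Let $k$ be an algebraically closed field of characteristic $p$, and let $b$ be a block of $kG$ with defect group $S$ and fusion system $\CF$. For each $\CF$-centric subgroup $Q\leq S$ there is a \emph{K\"ulshammer--Puig class} $\alpha_Q\in H^2(\Out_\CF(Q);k^\times)$. Alperin's weight conjecture asserts that the number of simple modules in $b$ is
\[
\sum_{Q} z\bigl(k_{\alpha_Q}\Out_\CF(Q)\bigr),
\]
where $Q$ runs over the $\CF$-conjugacy classes of centric subgroups and $z$ counts projective simple modules. The classes $\alpha_Q$ agree with one another on the automorphism groups of chains of centric subgroups \cite[Theorem 8.14.5]{L2018}. Any family $\alpha=(\alpha_Q)$ with this property, on any saturated fusion system $\CF$, is called \emph{compatible}, and $(\CF,\alpha)$ is then a \emph{K\"ulshammer--Puig pair} (see Section \ref{section:families} for the definitions). Kessar, Linckelmann, Lynd and Semeraro \cite{KLLS2019} have extended the main counting conjectures of block theory to all such pairs. A pair is \emph{realized} by a block if it is isomorphic to the pair of that block, and it is \emph{exotic} if no block of a finite group realizes it.

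Lynd and Semeraro \cite[\S 1]{LS2023} distinguish two ways in which a pair might be exotic. In the first, $\CF$ is the fusion system of a block, but of no block with the given family $\alpha$. In the second, $\CF$ is not the fusion system of any block. The second possibility does occur, by the work of Kessar \cite{K2006} on the smallest Benson--Solomon system and of Kessar and Stancu \cite{KS2008} on the Ruiz--Viruel systems. The first cannot occur when $\CF$ is $p$-solvable \cite[\S 2]{KLLS2019}, and we know of no example of it in the literature. This leaves the following problem.

\begin{qst}[Realization of compatible families]
Let $\CF$ be the fusion system of a block of a finite group. Is $(\CF,\alpha)$ realized by a block for every compatible family $\alpha$?
\end{qst}

In this paper we show that the answer is negative for every prime $p\geq 5$, and we solve the realization problem completely for the fusion systems of the symmetric groups at these primes.

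The $p$-fusion system of $\Sym(n)$ is that of $\Sym(pw)$, where $w=\lfloor n/p\rfloor$. Let $A\leq\Sym(pw)$ be generated by $w$ disjoint $p$-cycles, so that $\Aut_\CF(A)\cong C_{p-1}\wr\Sym(w)$. Two double covers are relevant. That of $\Sym(pw)$ restricts to a compatible family $\theta$. That of $\Sym(w)$ inflates to a class on $\Aut_\CF(A)$, and we write $\sigma$ for the family which has this value at $A$ and is trivial at every other centric subgroup. The family $\sigma$ is compatible only for small $w$.

\begin{thmA}
Let $w\geq p\geq 5$ and let $\CF$ be the $p$-fusion system of $\Sym(pw)$. If $w\geq p+2$, there are exactly two compatible families on $\CF$, namely $1$ and $\theta$. If $w\in\{p,p+1\}$, there are exactly four, namely $1$, $\theta$, $\sigma$ and $\sigma\theta$.
\end{thmA}

The proof is in Section \ref{section:symmetric}. It descends through the centric subgroups to show that a family is determined by its value at $A$, and then reads off the constraints on that value from one further subgroup. Our main result says which of these families occur in blocks.

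\begin{thmB}
Let $p\geq 5$ and let $\CF$ be the $p$-fusion system of $\Sym(n)$. If $p^2\leq n<p^2+2p$, then $(\CF,1)$ and $(\CF,\theta)$ are realized by blocks, whereas $(\CF,\sigma)$ and $(\CF,\sigma\theta)$ are exotic. For all other $n$, every compatible family on $\CF$ is realized by a block.
\end{thmB}

The obstruction is visible on a perfect subgroup of $\Aut_\CF(A)$, and so it persists in the fusion system of a finite simple group.

\begin{thmC}
Let $p\geq 5$ and let $\CF$ be the $p$-fusion system of $\Alt(p^2)$ or of $\Alt(p^2+p)$. Then $\sigma$ restricts to a compatible family on $\CF$, and the resulting pair is exotic.
\end{thmC}

The strategy for Theorems B and C is the one used for exotic fusion systems in \cite{K2006, KS2008}: reduce to a quasisimple group and apply the classification of finite simple groups. Here the cohomology classes must be followed through the reduction, which is done in Section \ref{section:reduction}. Moreover the classification does not by itself give a contradiction, because the alternating groups remain. For these we compute the K\"ulshammer--Puig class at $A$ directly. Theorems B and C are proved in Section \ref{section:exotic}.

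Lynd and Semeraro introduce the two kinds of exotic pairs in connection with Linckelmann's gluing problem \cite{L2004, L2009}, which asks whether a compatible family comes from a single class in $H^2(\CF^c;k^\times)$. We check in Example \ref{example:gluing} that all the families of Theorem A do. Hence solvability of the gluing problem and realizability of the fusion system do not together force a pair to come from a block. We do not settle the gluing problem in general, and we do not treat the primes $2$ and $3$.

\section{Compatible families for fusion systems.}\label{section:families}

Throughout, $p\geq 5$ is a prime and $k$ is an algebraically closed field of characteristic $p$. We refer to \cite{AKO2011} for fusion systems and to \cite{L2018} for blocks. For a finite group $G$ we abbreviate $H^2(G;k^\times)$ to $H^2(G)$ and write this group multiplicatively. It is isomorphic to the $p'$-part of the Schur multiplier of $G$.

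\begin{lem}\label{lem:inflation}
Let $N\unlhd G$ be either a $p$-group or a direct product of groups $\SL_e(p)$. Then inflation $H^2(G/N)\to H^2(G)$ is an isomorphism.
\end{lem}

\begin{proof}
As $p\geq 5$, the groups $\SL_e(p)$ are perfect and have trivial Schur multiplier \cite[\S 6.1]{GLS1998}. So in both cases $H^1(N;k^\times)$ and $H^2(N;k^\times)$ vanish, and the Lyndon--Hochschild--Serre spectral sequence gives the result.
\end{proof}

In particular we may identify $H^2(\Out_\CF(Q))$ with $H^2(\Aut_\CF(Q))$.

\begin{dfn}\label{dfn:compatible}
Let $\CF$ be a saturated fusion system on $S$. A \emph{compatible family} on $\CF$ consists of classes $\alpha_Q\in H^2(\Aut_\CF(Q))$, one for each $\CF$-centric subgroup $Q\leq S$, satisfying the following conditions.
\begin{enumerate}
\item (Conjugation) Every isomorphism $Q\to Q'$ in $\CF$ carries $\alpha_Q$ to $\alpha_{Q'}$.
\item (Inclusion) If $Q\leq R$ are $\CF$-centric, then $\alpha_Q$ and $\alpha_R$ have the same pullback to the group $\{\varphi\in\Aut_\CF(R)\mid\varphi(Q)=Q\}$.
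\end{enumerate}
\end{dfn}

The analogous condition for longer chains follows from (2). So the compatible families are the elements of the limit of the functor $H^2(\Aut_\CF(-))$ over the poset of conjugacy classes of chains of centric subgroups, as in \cite[\S 4]{KLLS2019}. They form an abelian group.

Recall that a $p$-subgroup $Q$ of a finite group $G$ is \emph{$p$-centric} if $Z(Q)$ is a Sylow $p$-subgroup of $C_G(Q)$. For subgroups of a Sylow $p$-subgroup $S$ this is the same as being $\CF_S(G)$-centric.

\begin{prp}\label{prp:groupform}
Let $S$ be a Sylow $p$-subgroup of $G$, and suppose that $C_G(Q)=Z(Q)$ for every $p$-centric $Q\leq G$. Then a compatible family on $\CF_S(G)$ amounts to a conjugation invariant family of classes $\alpha_Q\in H^2(N_G(Q))$, indexed by the $p$-centric subgroups of $G$, such that $\alpha_Q$ and $\alpha_R$ agree on $N_G(Q)\cap N_G(R)$ whenever $Q\leq R$.
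\end{prp}

\begin{proof}
Every pair $Q\leq R$ of $p$-centric subgroups is conjugate into $S$. For $Q\leq R\leq S$, the groups $N_G(Q)$ and $N_G(Q)\cap N_G(R)$ map onto the two groups in Definition \ref{dfn:compatible}, with kernels $Z(Q)$ and $Z(R)$. Now apply Lemma \ref{lem:inflation}.
\end{proof}

Next we recall how a block gives a compatible family; see \cite[\S 8.14]{L2018} or \cite[\S 4]{KLLS2019}. Let $b$ be a block of $kG$ with maximal Brauer pair $(S,e_S)$ and fusion system $\CF$. For $Q\leq S$ let $e_Q$ be the block of $kC_G(Q)$ with $(Q,e_Q)\leq(S,e_S)$. If $Q$ is $\CF$-centric, then $e_Q$ has defect group $Z(Q)$, and $kC_G(Q)e_Q$ has a unique simple quotient algebra $\CM_Q$. Consider the group
\begin{equation}\label{equ:pairs}
\{(y,u)\in N_G(Q,e_Q)\times\CM_Q^\times\mid y\text{ acts on $\CM_Q$ as conjugation by $u$}\}.
\end{equation}
The pairs $(y,\ol y)$, where $y\in C_G(Q)$ has image $\ol y$ in $\CM_Q$, form a normal subgroup. The quotient is a central extension
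\begin{equation}\label{equ:KPextension}
1\to k^\times\to \mathcal{E}_b(Q)\to\Aut_\CF(Q)\to 1 .
\end{equation}
Its class is $\alpha_Q$ or $\alpha_Q^{-1}$, depending on conventions. The choice does not matter here, since the families in Theorems A--C have order at most $2$.

We shall distinguish classes by commutators. If $\beta\in H^2(G)$ and $y,y'\in G$ commute, let $\la y,y'\ra_\beta\in k^\times$ be the commutator of lifts of $y$ and $y'$ to the central extension defined by $\beta$. This symbol is multiplicative in $\beta$, natural with respect to homomorphisms, and bimultiplicative on each abelian subgroup.

The basic example is due to Schur \cite{S1911}. For $n\geq 4$ the group $H^2(\Sym(n))$ has order $2$, and we call its generator $\theta_n$. It restricts to $\theta_m$ on $\Sym(m)$ for $4\leq m\leq n$. For $n\geq 8$ its restriction to $\Alt(n)$ is the only nontrivial element of $H^2(\Alt(n))$. Finally,
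\begin{equation}\label{equ:spin}
\la y,y'\ra_{\theta_n}=-1\quad\text{and}\quad \la(1\,2)(3\,4),(1\,3)(2\,4)\ra_{\theta_n}=-1,
\end{equation}
where $y$ and $y'$ are any odd permutations with disjoint supports.

\section{Families for symmetric groups.}\label{section:symmetric}

In this section $w\geq p$, and $\Sigma=\Sym(pw)$ acts on the pairs $(u,i)$ with $u\in\BF_p$ and $1\leq i\leq w$. Fix a generator $g$ of $\BF_p^\times$. Let $a_i$ and $c_i$ be the permutations
\[
a_i\colon(u,i)\mapsto(u+1,i),\qquad c_i\colon(u,i)\mapsto(gu,i),
\]
which fix all points $(u,j)$ with $j\neq i$. Embed $\Sym(w)$ in $\Sigma$ by its action on the second coordinate, and put
\[
A=\la a_1,\dots,a_w\ra,\qquad W=\la c_1,\dots,c_w\ra\rtimes\Sym(w).
\]
Then $N_\Sigma(A)=A\rtimes W$. We identify $W$ with $\Aut_\Sigma(A)$, which is the group of all monomial matrices with respect to the basis $a_1,\dots,a_w$. Each $c_i$ is an odd permutation, and so is each transposition of $\Sym(w)$ when viewed in $\Sigma$.

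Reading $i$ modulo $p$, identify the points $(u,i)$ with $i\leq p$ with the plane $\BF_p^2$. In this way $\AGL_2(p)$ and $\SL_2(p)$ become subgroups of $\Sigma$. The translation group of the plane is $D=\la z,x\ra$, where $z=a_1\cdots a_p$ and $x=(1\,2\,\cdots\,p)\in\Sym(w)$. Put
\[
H=D\times\la a_{p+1},\dots,a_w\ra .
\]
Both $A$ and $H$ are their own centralizers in $\Sigma$, so both are $p$-centric. Moreover
\begin{equation}\label{equ:NH}
N_\Sigma(H)=\AGL_2(p)\times\bigl(\AGL_1(p)\wr\Sym(w-p)\bigr).
\end{equation}

\begin{lem}\label{lem:centric}
Let $Q$ be a $p$-subgroup of $\Sigma$.
\begin{enumerate}
\item If $Q$ is $p$-centric, then $Q$ has no fixed points and $C_\Sigma(Q)=Z(Q)$.
\item If $A\leq Q$, then $A$ is the only conjugate of $A$ in $Q$. In particular $N_\Sigma(Q)\leq N_\Sigma(A)$.
\end{enumerate}
\end{lem}

\begin{proof}
Suppose that $Q$ is $p$-centric and put $C=C_\Sigma(Q)$. Every $p$-element of $C$ lies in $Z(Q)$, and hence is central in $C$. The number of fixed points of $Q$ is a multiple of $p$, and a $p$-cycle on fixed points would be a $p$-element of $C$ outside $Q$. So there are no fixed points. Given an orbit $\Omega$ of $Q$, take a nontrivial central element of the image of $Q$ in $\Sym(\Omega)$ and extend it by the identity. This is a $p$-element of $C$ with support $\Omega$, so $C$ stabilizes $\Omega$. The centralizer of a transitive group is semiregular, and $|\Omega|$ is a power of $p$. Thus $C$ is a $p$-group, which proves (1).

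If two $p$-cycles in a $p$-group have intersecting supports, they generate a transitive $p$-group of degree less than $2p$. So they have the same support and generate the same subgroup. It follows that if $A\leq Q$ then every $p$-cycle of $Q$ lies in $A$, which proves (2).
\end{proof}

By part (1), Proposition \ref{prp:groupform} applies to $\Sigma$. The restrictions of $\theta_{pw}$ to the groups $N_\Sigma(Q)$ therefore form a compatible family, and this is the family $\theta$ of the introduction.

We define three classes in $H^2(W)=H^2(N_\Sigma(A))$. The first is $\theta_A$. The second, $\sigma_A$, is the inflation of $\theta_w$ along $W\to\Sym(w)$. For the third, let $\chi_1\colon W\to\BZ/2$ be the parity of the image in $\Sym(w)$, and let $\chi_2\colon W\to\BZ/2$ be the homomorphism which sends every $c_i$ to $1$ and $\Sym(w)$ to $0$. Let $\gamma$ be the class of the cocycle $(y,y')\mapsto(-1)^{\chi_1(y)\chi_2(y')}$.

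\begin{lem}\label{lem:H2W}
The group $H^2(W)$ is elementary abelian of order $8$, with basis $\sigma_A$, $\theta_A$, $\gamma$.
\end{lem}

\begin{proof}
By \cite{DM1974}, the Schur multiplier of $C_m\wr\Sym(w)$ is elementary abelian of order $8$ when $m$ is even and $w\geq 4$. The three classes are independent because, by \eqref{equ:spin}, they have the following commutators.
\[
\begin{array}{c|ccc}
 & \la(1\,2),(3\,4)\ra & \la c_1,c_2\ra & \la(1\,2),c_3\ra\\ \hline
\sigma_A & -1 & 1 & 1\\
\theta_A & -1 & -1 & -1\\
\gamma & 1 & 1 & -1
\end{array}
\]
\end{proof}

To pass from $A$ to the other centric subgroups we use the description of the radical subgroups of $\Sigma$. For a nonempty sequence $\mathbf e=(e_1,\dots,e_r)$ of positive integers, the \emph{basic subgroup} $A_{\mathbf e}$ is the iterated wreath product of regular elementary abelian groups of orders $p^{e_1},\dots,p^{e_r}$.

\begin{prp}[{\cite[\S 2]{AF1990}}]\label{prp:AF}
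Let $Q$ be a $p$-subgroup of $\Sigma$ without fixed points such that $Q=O_p(N_\Sigma(Q))$. Then $Q$ is a direct product of basic subgroups with disjoint supports. If $A_{\mathbf e}$ occurs $m_{\mathbf e}$ times, then
\[
N_\Sigma(Q)/Q\cong\prod_{\mathbf e}\bigl(\GL_{e_1}(p)\times\dots\times\GL_{e_r}(p)\bigr)\wr\Sym(m_{\mathbf e}).
\]
\end{prp}

\begin{prp}\label{prp:determined}
A compatible family $\alpha$ on the $p$-fusion system of $\Sigma$ is determined by $\alpha_A$.
\end{prp}

\begin{proof}
Assume that $\alpha_A=1$. We show that $\alpha_Q=1$ for every $p$-centric $Q$, by downward induction on $|Q|$. If $R=O_p(N_\Sigma(Q))$ is larger than $Q$, then $N_\Sigma(Q)\leq N_\Sigma(R)$, and $\alpha_Q$ is a restriction of $\alpha_R=1$. So we may assume that $Q$ is as in Proposition \ref{prp:AF}.

Suppose that all entries of all the sequences $\mathbf e$ occurring in $Q$ equal $1$. Then $Q$ contains a conjugate of $A$, which we may take to be $A$. By Lemma \ref{lem:centric}(2), $\alpha_Q$ is a restriction of $\alpha_A=1$.

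Otherwise let $L\unlhd N_\Sigma(Q)/Q$ be the product of the subgroups $\SL_{e_j}(p)$ of all the general linear factors. The upper unitriangular matrices in these factors form a nontrivial $p$-subgroup $R/Q$. The matrices $\operatorname{diag}(g,1,\dots,1)$ in these factors, together with the groups $\Sym(m_{\mathbf e})$, generate a complement $Y$ to $L$ which normalizes $R/Q$. As $\alpha_R=1$, the class $\alpha_Q$ is trivial on $Y$. By Lemma \ref{lem:inflation}, $\alpha_Q$ is inflated from the quotient by $L$, onto which $Y$ maps isomorphically. Hence $\alpha_Q=1$.
\end{proof}

The subgroup $H$ restricts the possible values of $\alpha_A$. Put $c=c_1\cdots c_p$. Let $t\in\Sym(w)$ be the $(p-1)$-cycle which multiplies each $i\leq p$ by $g$ modulo $p$. On the plane $\BF_p^2$ we have $c=\operatorname{diag}(g,1)$ and $t=\operatorname{diag}(1,g)$, so that
\[
d=ct^{-1}\in\SL_2(p).
\]
The element $d$ is central in the subgroup
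\[
T=\la c,t\ra\times\bigl(\la c_{p+1},\dots,c_w\ra\rtimes\Sym(\{p+1,\dots,w\})\bigr)
\]
of $W$.

\begin{lem}\label{lem:constraint}
If $\alpha$ is a compatible family on the $p$-fusion system of $\Sigma$, then $\la d,y\ra_{\alpha_A}=1$ for all $y\in T$.
\end{lem}

\begin{proof}
The group $T$ normalizes $A$, $H$ and the $p$-group $AH=A\la x\ra$. So $\alpha_A$, $\alpha_{AH}$ and $\alpha_H$ agree on $T$. By \eqref{equ:NH} and Lemma \ref{lem:inflation}, the class $\alpha_H$ is inflated from $N_\Sigma(H)/H\SL_2(p)$, and $d$ has trivial image in this quotient.
\end{proof}

When $w\in\{p,p+1\}$, the group $S=A\la x\ra$ is a Sylow $p$-subgroup of $\Sigma$.

\begin{lem}\label{lem:sigma}
Let $w\in\{p,p+1\}$ and let $\CF$ be $\CF_S(\Sigma)$ or $\CF_S(\Alt(pw))$. Let $\sigma$ be the family whose value at $A$ is the restriction of $\sigma_A$ to $\Aut_\CF(A)$, and whose value at every other centric subgroup is $1$. Then $\sigma$ is compatible.
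\end{lem}

\begin{proof}
The Conjugation condition holds because $A$ has no other $\CF$-conjugate, by Lemma \ref{lem:centric}(2). No proper subgroup of $A$ is centric, and $|S:A|=p$. So the only inclusion to be checked is $A<S$. Restriction to $A$ maps $\Aut_\CF(S)$ into $N_W(\la x\ra)$. Since $w\leq p+1$, the image of $N_W(\la x\ra)$ in $\Sym(w)$ is $\la x,t\ra\cong C_p\rtimes C_{p-1}$. This group has trivial $H^2$, by Lemma \ref{lem:inflation}. Hence $\sigma_A$ is trivial on $N_W(\la x\ra)$.
\end{proof}

\begin{thmA}
Let $w\geq p\geq 5$ and let $\CF$ be the $p$-fusion system of $\Sym(pw)$. If $w\geq p+2$, there are exactly two compatible families on $\CF$, namely $1$ and $\theta$. If $w\in\{p,p+1\}$, there are exactly four, namely $1$, $\theta$, $\sigma$ and $\sigma\theta$.
\end{thmA}

\begin{proof}
By Proposition \ref{prp:determined}, the map $\alpha\mapsto\alpha_A$ embeds the group of compatible families in $H^2(W)$. Its image contains $\theta_A$. By Lemma \ref{lem:constraint}, the image lies in the kernel of the homomorphism $\beta\mapsto\la d,c\ra_\beta$. This kernel also contains $\sigma_A$, because $c$ has trivial image in $\Sym(w)$. It does not contain $\gamma$, because $\chi_1(d)=\chi_2(c)=1$ and $\chi_1(c)=0$. By Lemma \ref{lem:H2W}, the kernel is $\la\theta_A,\sigma_A\ra$.

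If $w\in\{p,p+1\}$, then $\sigma_A$ is in the image by Lemma \ref{lem:sigma}. If $w\geq p+2$, then $T$ contains the transposition $y=(p+1\;\;p+2)$, and \eqref{equ:spin} gives $\la d,y\ra_{\sigma_A}=\la t^{-1},y\ra_{\theta_w}=-1$. So in that case $\sigma_A$ is not in the image.
\end{proof}

\section{Reduction to quasisimple groups.}\label{section:reduction}

In this section $w\in\{p,p+1\}$, $S=A\la x\ra$, and $\CF$ is either $\CF_S(\Sigma)$ or $\CF_S(\Alt(pw))$. Note that $|H|\leq p^3$. Put
\[
M=\la c_ic_j^{-1}\mid 1\leq i,j\leq w\ra,\qquad W_0=M\rtimes\Alt(w)\unlhd W .
\]
Let $\lambda_i\colon M\to\BF_p^\times$ be the character by which $M$ acts on $\la a_i\ra$. We also regard $\SL_2(p)$ as a group of automorphisms of $H$. It acts naturally on $D$, and it fixes $a_{p+1}$ if $w=p+1$.

\begin{lem}\label{lem:structure}
The following hold.
\begin{enumerate}
\item The group $W_0$ is perfect, it is generated by the $W_0$-conjugates of $x$, and $W_0=O^{p'}(W)$.
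\item The $2w$ characters $\lambda_i^{\pm1}$ are distinct. The group $W_0$ acts irreducibly on $A$, and its normalizer in $\Aut(A)$ is $W$.
\item The only abelian subgroup of index $p$ in $S$ is $A$.
\item Let $1\neq P\unlhd S$. If $P\cap A$ is $W_0$-invariant and $P\cap H$ is $\SL_2(p)$-invariant, then $P=S$.
\end{enumerate}
\end{lem}

\begin{proof}
The group $\Alt(w)$ is simple and contains $x$. Conjugation by $(1\,2\,3)$ takes $c_1c_4^{-1}$ to $c_2c_4^{-1}$, whence $[M,\Alt(w)]=M$. Since $|W:W_0|=2(p-1)$, this gives (1).

Given $i$ and $j$, choose $l\notin\{i,j\}$. On $c_ic_l^{-1}$ the character $\lambda_i$ takes the value $g$, its inverse takes the value $g^{-1}\neq g$, and $\lambda_j^{\pm1}$ takes the value $1$ if $j\neq i$. So the characters are distinct, and the eigenspaces of $M$ on $A$ are the lines $\la a_i\ra$. These are permuted transitively by $\Alt(w)$, so $W_0$ is irreducible. An automorphism of $A$ which normalizes $W_0$ normalizes its largest solvable normal subgroup $M$, and is therefore monomial. This proves (2).

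A second abelian subgroup of index $p$ would force $|S:Z(S)|\leq p^2$, whereas $Z(S)=C_A(x)$ has index $p^p$. This proves (3).

In (4), $P$ meets $Z(S)\leq A$ nontrivially, so $A\leq P$ by (2). Then $z\in P\cap H$, and $x$ is in the $\SL_2(p)$-orbit of $z$.
\end{proof}

Being perfect, $W_0$ and $\SL_2(p)$ lie in $\Alt(pw)$. Hence $W_0\leq\Aut_\CF(A)$ and $\SL_2(p)\leq\Aut_\CF(H)$ for both choices of $\CF$.

We need Fong's two reductions in a form which includes the cohomology classes. The next proposition holds for arbitrary pairs and is known. The invariance of the classes in its second part rests on a theorem of Dade, which we use in the form proved by Puig \cite{P1986}. Let $\CM$ be a matrix algebra over $k$ and let $Q\to\CM^\times$ be a homomorphism from a $p$-group. Suppose that $\CM$ has a basis stable under conjugation by $Q$, and that the Brauer quotient $\CM(Q)$ is nonzero. Then $\CM(Q)$ is a matrix algebra. The theorem says that $\Br_Q\colon(\CM^Q)^\times\to\CM(Q)^\times$ extends to a homomorphism
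\begin{equation}\label{equ:Dade}
f\colon N_{\CM^\times}(Q\cdot 1)\to\CM(Q)^\times
\end{equation}
such that $s$ and $f(s)$ induce the same automorphism of $\CM(Q)$ for every $s$.

\begin{prp}\label{prp:Fong}
Let $b$ be a block of $kG$ with defect group $S$ which realizes $(\CF,\alpha)$. Let $N\unlhd G$ and let $e$ be a block of $kN$ covered by $b$.
\begin{enumerate}
\item The pair $(\CF,\alpha)$ is realized by a block of the stabilizer of $e$ in $G$.
\item If $e$ is $G$-stable and $S\cap N=1$, then $(\CF,\alpha)$ is realized by a block of a central extension $\wt G$ of $G/N$ by a $p'$-group.
\end{enumerate}
\end{prp}

\begin{proof}
For the construction of the two blocks and the identification of their fusion systems with $\CF$, see \cite[\S IV.6]{AKO2011} and \cite{K2006}. In (1) the new block has the same source algebra as $b$, and hence the same K\"ulshammer--Puig classes \cite[\S\S 6.8, 8.14]{L2018}.

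In (2) the block $e$ has defect zero, so $\CM=kNe$ is a matrix algebra. The construction gives a central idempotent $\varepsilon$ of $k\wt G$ and an isomorphism $kGe\cong\CM\otimes k\wt G\varepsilon$, under which $b=1\otimes\tilde b$. If $y\in G$ and $\tilde y\in\wt G$ have the same image in $G/N$, then
\[
ye=s(y,\tilde y)\otimes\tilde y\varepsilon ,
\]
and this defines a homomorphism $s$ from the fibre product of $G$ and $\wt G$ over $G/N$ to $\CM^\times$. The group $S$ is identified with a defect group of $\tilde b$, and it maps to $\CM^\times$ by $v\mapsto s(v,v)$.

Let $Q\leq S$ be centric. The algebra $\CM$ has a $Q$-stable basis, being a direct summand of $kN$. The Brauer construction gives
\[
kC_G(Q)e_Q\cong\CM(Q)\otimes kC_{\wt G}(Q)\tilde e_Q,
\]
and so $\CM_Q\cong\CM(Q)\otimes\wt\CM_Q$. Consider the group of triples $(y,\tilde y,\tilde u)$ such that $(\tilde y,\tilde u)$ lies in the group \eqref{equ:pairs} for $\tilde b$, and $y\in N_G(Q,e_Q)$ has the same image in $G/N$ as $\tilde y$. With $f$ as in \eqref{equ:Dade}, the assignments
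\[
(y,\tilde y,\tilde u)\mapsto(\tilde y,\tilde u),\qquad (y,\tilde y,\tilde u)\mapsto\bigl(y,f(s(y,\tilde y))\otimes\tilde u\bigr)
\]
define homomorphisms from this group onto $\mathcal E_{\tilde b}(Q)$ and onto $\mathcal E_b(Q)$. Both are the identity on $k^\times$, and they induce the same map to $\Aut_\CF(Q)$. Since $f$ extends $\Br_Q$, each has as its kernel the set of triples in which $y\in C_G(Q)$ and $\tilde u$ is the image of $\tilde y$. The two extensions \eqref{equ:KPextension} are therefore isomorphic.
\end{proof}

\begin{prp}\label{prp:reduction}
Suppose that $(\CF,\alpha)$ is realized by a block. Then it is realized by a block $b$, with defect group $S$, of a group $G$ which has a quasisimple normal subgroup $K$ with the following properties.
\begin{enumerate}
\item $C_G(K)=Z(G)$, and this is a $p'$-group.
\item $S$ is a defect group of a block of $kK$.
\item $W_0\leq\Aut_K(A)$ and $\SL_2(p)\leq\Aut_K(H)$.
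\item $O_p(C_K(H))=H$.
\end{enumerate}
\end{prp}

\begin{proof}
Choose $G$ and $b$ with $|G:Z(G)|$ minimal, and let $N\unlhd G$. By Proposition \ref{prp:Fong}(1), the block of $kN$ covered by $b$ is $G$-stable. Hence it has $S\cap N$ as a defect group. The morphisms of $\CF$ are induced by elements of $G$, so Lemma \ref{lem:structure}(4) shows that $S\cap N$ is either $1$ or $S$.

In particular $A$ is not normal in $G$. By Lemma \ref{lem:structure}(3), neither is $S$. Since $O_p(G)\leq S$, we get $O_p(G)=1$, and $Z(G)$ is a $p'$-group. We claim that, for every $N\unlhd G$,
\begin{enumerate}
\item[(a)] if $S\cap N=1$, then $N\leq Z(G)$;
\item[(b)] if $S\leq N$, then $W_0\leq\Aut_N(A)$ and $\SL_2(p)\leq\Aut_N(H)$.
\end{enumerate}
For (a), apply Proposition \ref{prp:Fong}(2) to $NZ(G)$. It gives a group $\wt G$ with $|\wt G:Z(\wt G)|\leq|G:NZ(G)|$, and so $N\leq Z(G)$ by minimality. For (b), the normal subgroup $\Aut_N(A)$ of $\Aut_G(A)$ contains $x$, and hence it contains $W_0$ by Lemma \ref{lem:structure}(1). Similarly $\Aut_N(H)$ contains the transvection of $\SL_2(p)$ induced by $a_1a_2^2\cdots a_p^p\in S$, and the conjugates of a transvection generate $\SL_2(p)$.

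By (a), the Fitting subgroup of $G$ is $Z(G)$. As $G$ is not abelian, the product $E(G)$ of its components is not central. So $S\leq E(G)$, and $S$ is a defect group of the block $e$ of $kE(G)$ covered by $b$. For each component $K$, the block of $kK$ covered by $e$ has defect group $S\cap K$. The algebra $kE(G)e$ is a quotient of the tensor product of these block algebras, so they do not all have defect zero. Choose $K$ with $S\cap K\neq1$. Since $K\unlhd E(G)$, claim (b) for $E(G)$ and Lemma \ref{lem:structure}(4) give $S\leq K$. This proves (2).

Distinct components intersect in a subgroup of $Z(G)$, so $K$ is the only component containing $S$. As $e$ is $G$-stable, the Frattini argument gives $G=E(G)N_G(S)$, and so $K\unlhd G$. Now (3) follows from (b). Also $S\cap C_G(K)=S\cap Z(K)=1$, so (1) follows from (a).

Finally, $H$ is abelian and $\CF$-centric, so the block $e_H$ of $kC_G(H)$ has defect group $H$. Thus $O_p(C_G(H))=H$, and (4) follows because $C_K(H)\unlhd C_G(H)$.
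\end{proof}

\section{Exotic pairs.}\label{section:exotic}

We now identify the group $K$ of Proposition \ref{prp:reduction}, and then compute the K\"ulshammer--Puig class at $A$. Until the proof of Theorem B we keep the notation of Section \ref{section:reduction}. The groups of Lie type in characteristic different from $p$ are excluded by two lemmas which involve no block theory.

\begin{lem}\label{lem:classical}
Let $\ol K$ be a finite simple classical group in characteristic different from $p$. Suppose that $S\leq\ol K$, that $W_0\leq\Aut_{\ol K}(A)$ and that $\SL_2(p)\leq\Aut_{\ol K}(H)$. Then $O_p(C_{\ol K}(H))\neq H$.
\end{lem}

\begin{proof}
Write $\ol K=X/Z(X)$, where $X$ is $\SL(V)$, $\operatorname{SU}(V)$, $\operatorname{Sp}(V)$ or $\Omega(V)$. The group $Z_p=O_p(Z(X))$ is cyclic. For $Q\leq S$ let $\wt Q$ be the unique Sylow $p$-subgroup of the preimage of $Q$ in $X$, so that $\wt Q/Z_p=Q$. A tilde also denotes a lift of an element of $S$ to $\wt S$.

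First we show that $\wt H$ is abelian. Commutators in $\wt A$ give a $W_0$-invariant bimultiplicative map $A\times A\to Z_p$. For $i\neq j$ some element of $M$ sends $a_i$ to $a_i^g$ and fixes $a_j$. Hence this map is trivial and $\wt A$ is abelian. Since $\tilde x^p$ is central, the lift
\[
\prod_{i=0}^{p-1}\tilde x^i\,\tilde a_1\,\tilde x^{-i}
\]
of $z$ commutes with $\tilde x$. So $\wt D$ is abelian. If $w=p+1$, taking commutators with $\tilde a_{p+1}$ defines an $\SL_2(p)$-invariant homomorphism $D\to Z_p$, which must be trivial. Thus $\wt H$ is abelian.

Next we lift $D$ to $X$. Let $Y\leq\Aut(\wt H)$ consist of the automorphisms induced by those elements of $N_X(\wt H)$ which act on $H$ as elements of $\SL_2(p)$. The kernel of the surjection $Y\to\SL_2(p)$ acts trivially on $Z_p$ and on $\wt H/Z_p$, so it is a $p$-group. Let $\tau\in Y$ be an involution lying over $-1$. By the Frattini argument, $C_Y(\tau)$ maps onto $\SL_2(p)$. We have $\wt H=C_{\wt H}(\tau)\times[\wt H,\tau]$ and $Z_p\leq C_{\wt H}(\tau)$. Therefore $D'=[\wt H,\tau]$ maps isomorphically onto $D$, and $\SL_2(p)\leq\Aut_X(D')$. It follows that, over an algebraic closure, all nontrivial characters of $D'$ occur in $V$ with the same positive multiplicity.

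For each of the $p+1$ subgroups $B<D'$ of order $p$, put $V_B=C_V(B)\cap[V,D']\neq0$. Then
\[
V=C_V(D')\oplus\bigoplus_B V_B ,
\]
and this decomposition is orthogonal when $X$ preserves a form. Choose $y_B\in D'\setminus B$. Let $u_B$ act as $y_B$ on $V_B$ and trivially on the other summands. Then $u_B$ has order $p$ and preserves the form, if there is one. Its determinant is $1$, because all nontrivial $p$th roots of unity occur among its eigenvalues equally often. Since $p$ is odd, it follows that $u_B\in X$.

The elements $u_B$ generate an elementary abelian group $U$ of order $p^{p+1}$ which commutes with $C_X(D')$. As $\wt H\leq C_X(\wt H)\leq C_X(D')$, we obtain $U\leq O_p(C_X(\wt H))$. The last group is normal in $N_X(\wt H)$, which maps onto $N_{\ol K}(H)$. So the image of $U$ in $\ol K$ lies in $O_p(C_{\ol K}(H))$. Because $Z_p$ is cyclic, this image has order at least $p^p>|H|$.
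\end{proof}

\begin{lem}\label{lem:exceptional}
Let $\ol K$ be a finite simple group of exceptional Lie type, twisted or not, in characteristic different from $p$. Then there is no embedding $A\leq\ol K$ with $W_0\leq\Aut_{\ol K}(A)$.
\end{lem}

\begin{proof}
Suppose that there is one. Let $\bG$ be the simply connected algebraic group associated with $\ol K$. It has rank at most $8$, and its centre has order prime to $p$. So $A$ lifts to a subgroup of $\bG$ with $W_0\leq\Aut_\bG(A)$.

If $p$ is not a torsion prime for $\bG$, then every elementary abelian $p$-subgroup of $\bG$ lies in a torus \cite[Theorem 2.28]{St1975}. The only other case is that of $p=5$ and $\bG$ of type $E_8$. There every nontoral elementary abelian $5$-subgroup has order $5^3$ \cite{Gr1991}. Since $|A|\geq p^5$, in all cases $A$ lies in a maximal torus $\bT$.

The maximal tori of $C_\bG(A)^\circ$ are conjugate, so every element of $\Aut_\bG(A)$ is induced by an element of the Weyl group of $\bT$. Let $Y$ be minimal among the subgroups of the Weyl group which stabilize $A$ and induce $M$ on it. The kernel of $Y\to M$ lies in the Frattini subgroup of $Y$, so $Y$ is a $p'$-group.

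The $p$-torsion subgroup of $\bT$ is isomorphic to $\Lambda/p\Lambda$ as an $\BF_pY$-module, where $\Lambda$ is the cocharacter lattice. Its Brauer character is the character of $\Lambda$, which is real. So this semisimple module is self-dual. It contains the characters $\lambda_1,\dots,\lambda_w$, and hence also their inverses. By Lemma \ref{lem:structure}(2), the rank of $\bG$ is at least $2w\geq10$, a contradiction.
\end{proof}

\begin{prp}\label{prp:alternating}
In Proposition \ref{prp:reduction}, the simple group $\ol K=K/Z(K)$ is $\Alt(r)$ for some $r\geq p^2$.
\end{prp}

\begin{proof}
Since $Z(K)$ is a $p'$-group, $S$ embeds in $\ol K$, and properties (3) and (4) of Proposition \ref{prp:reduction} hold for $\ol K$. We go through the classification of finite simple groups.

Lemmas \ref{lem:classical} and \ref{lem:exceptional} exclude the groups of Lie type in characteristic different from $p$. The sporadic groups have $p$-rank at most $4$ for $p\geq5$ \cite[Table 5.6.1]{GLS1998}, and the Tits group has order $2^{11}\cdot3^3\cdot5^2\cdot13$. So none of these contains $A$.

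Suppose that $\ol K$ is of Lie type in characteristic $p$. Then $K$ is a central quotient of the corresponding group of simply connected type \cite[\S 6.1]{GLS1998}. Its defect groups are therefore trivial or Sylow \cite{H1971}, and so $S$ is a Sylow $p$-subgroup of $\ol K$. By the Borel--Tits theorem \cite[Theorem 3.1.3]{GLS1998}, there is a parabolic subgroup $P$ with $N_{\ol K}(A)\leq P$ and $A\leq O_p(P)$. Then $S\leq P$, so $O_p(P)$ is $A$ or $S$. It is not $S$, because $\la x\ra$ is not normal in $W_0$. Thus $O_p(P)=A$ and $P=N_{\ol K}(A)$. Now $O^{p'}(P/A)$ is a central product of groups of Lie type in characteristic $p$, and its Sylow $p$-subgroups have order $p$. So it is $\SL_2(p)$ or $\operatorname{PSL}_2(p)$. But its image in $\Aut(A)$ contains $W_0$, and $|W_0|\geq60(p-1)^4>p^3$. This is a contradiction.

Hence $\ol K=\Alt(r)$, and $r\geq p^2$ because $p^{p+1}$ divides $r!$.
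\end{proof}

\begin{prp}\label{prp:class}
Let $w\in\{p,p+1\}$ and let $\CF$ be $\CF_S(\Sigma)$ or $\CF_S(\Alt(pw))$. If $(\CF,\alpha)$ is realized by a block, then $\alpha_A|_{W_0}$ belongs to the group $\{1,\theta_A|_{W_0}\}$. The class $\sigma_A|_{W_0}$ does not belong to this group.
\end{prp}

\begin{proof}
Take $G$, $b$ and $K$ as in Proposition \ref{prp:reduction}. By Proposition \ref{prp:alternating}, $K$ is $\Alt(r)$ or its double cover, with $r\geq25$, and $\ol G=G/Z(G)$ is $\Alt(r)$ or $\Sym(r)$. Let $\iota\colon S\to\Sym(r)$ be the resulting embedding.

We first put $\iota$ in standard form on $A$. For odd $p$, every defect group of a block of $\Sym(r)$ or of a double cover of $\Sym(r)$ maps onto a conjugate of a Sylow $p$-subgroup of $\Sym(pv)$, for some $v$; see \cite[\S 6.2]{JK1981} and \cite{C1988}. The same then holds for the blocks of $K$, which has index $2$ in such a group. Comparing orders gives $v=w$. After conjugating in $\Sym(r)$ we may assume that $\iota$ is an automorphism of $S\leq\Sigma\leq\Sym(r)$.

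By Lemma \ref{lem:structure}(3), $\iota$ preserves $A$. Conjugation by $\iota|_A$ carries $W_0\leq\Aut_G(A)$ into $\Aut_{\Sym(r)}(A)=W$, and hence onto $O^{p'}(W)=W_0$. So $\iota|_A\in W$ by Lemma \ref{lem:structure}(2). Conjugating once more, by an element of $W\leq\Sigma$, we may assume that $\iota|_A$ is the identity.

Let $\widehat W_0$ be the preimage in $G$ of $W_0\leq\Alt(pw)\leq\ol G$. Let $L$ be the preimage of the subgroup of $\ol G$ fixing each of the $pw$ points moved by $A$. As $Z(G)$ is a $p'$-group, we have $C_G(A)=A\times L$. Therefore $e_A\in kL$, and $kL$ maps onto $\CM_A$. For each $l\in L$, taking commutators with $l$ defines a homomorphism $W_0\to Z(G)$, which is trivial because $W_0$ is perfect. So $\widehat W_0$ centralizes $L$. In particular it fixes $e_A$ and acts trivially on $\CM_A$.

It follows that $y\mapsto(y,1)$ defines a homomorphism
\[
\widehat W_0\to\mathcal E_b(A)
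\]
lying over the inclusion $W_0\leq\Aut_\CF(A)$. On $Z(G)$ it equals $\zeta^{-1}$, where $\zeta\colon Z(G)\to k^\times$ is the character through which $Z(G)$ maps to $\CM_A$. Pushing the central extension $G\to\ol G$ out along $\zeta^{-1}$ gives a class in $H^2(\ol G)$, and we have shown that this class and the class of $\mathcal E_b(A)$ agree on $W_0$. The only nontrivial class in $H^2(\ol G)$ is the restriction of $\theta_r$, and $\theta_r$ restricts to $\theta_{pw}$ on $\Sigma$. This proves the first assertion.

For the second, $\sigma_A$ is nontrivial on $\Alt(w)\leq W_0$, by \eqref{equ:spin}. It is trivial on $M$, whereas
\[
\la c_1c_2^{-1},c_1c_3^{-1}\ra_{\theta_A}=\la c_1,c_3\ra_{\theta_A}^{-1}\,\la c_2,c_1\ra_{\theta_A}^{-1}\,\la c_2,c_3\ra_{\theta_A}=-1 .
\]
So $\sigma_A|_{W_0}$ is neither $1$ nor $\theta_A|_{W_0}$.
\end{proof}

\begin{thmB}
Let $p\geq 5$ and let $\CF$ be the $p$-fusion system of $\Sym(n)$. If $p^2\leq n<p^2+2p$, then $(\CF,1)$ and $(\CF,\theta)$ are realized by blocks, whereas $(\CF,\sigma)$ and $(\CF,\sigma\theta)$ are exotic. For all other $n$, every compatible family on $\CF$ is realized by a block.
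\end{thmB}

\begin{proof}
We may replace $\Sym(n)$ by $\Sigma=\Sym(pw)$, where $w=\lfloor n/p\rfloor$. Let $S$ be a Sylow $p$-subgroup of $\Sigma$. If $w<p$, then $\CF$ is the fusion system of the $p$-solvable group $\AGL_1(p)\wr\Sym(w)$, and every compatible family on it is realized by a block \cite[\S 2]{KLLS2019}. So let $w\geq p$.

The principal block of $k\Sigma$ realizes $(\CF,1)$. Let $G$ be a double cover of $\Sigma$ with class $\theta_{pw}$ and central involution $\nu$. Lift $S$ to $G$ and put $\varepsilon=(1-\nu)/2$. By Lemma \ref{lem:centric}(1), $C_G(Q)=Z(Q)\times\la\nu\ra$ for every $\CF$-centric $Q$, so $\varepsilon$ is a block of $kC_G(Q)$. Let $b$ be the block of $kG$ with Brauer pair $(S,\varepsilon)$. It has defect group $S$, and $b\varepsilon=b$. Hence $e_Q=\varepsilon$ and $N_G(Q,e_Q)=N_G(Q)$ for all $\CF$-centric $Q$. By Alperin's fusion theorem, the fusion system of $b$ is $\CF$. Moreover $\CM_Q=k$, so $\mathcal E_b(Q)$ is the pushout of $N_G(Q)/Z(Q)$ along $\nu\mapsto-1$. Thus $b$ realizes $(\CF,\theta)$.

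If $w\geq p+2$, there are no other families, by Theorem A. If $w\in\{p,p+1\}$, then $(\CF,\sigma)$ and $(\CF,\sigma\theta)$ are exotic by Proposition \ref{prp:class}.
\end{proof}

\begin{thmC}
Let $p\geq 5$ and let $\CF$ be the $p$-fusion system of $\Alt(p^2)$ or of $\Alt(p^2+p)$. Then $\sigma$ restricts to a compatible family on $\CF$, and the resulting pair is exotic.
\end{thmC}

\begin{proof}
The family is compatible by Lemma \ref{lem:sigma}, and the pair is exotic by Proposition \ref{prp:class}.
\end{proof}

Our last example shows that the gluing problem does not detect the exoticity of these pairs. Here $\CF^c$ is the full subcategory of $\CF$ on the centric subgroups.

\begin{exm}\label{example:gluing}
Let $\CF=\CF_S(\Sigma)$ with $w\geq p$. We show that every compatible family on $\CF$ is the restriction of a class in $H^2(\CF^c;k^\times)$. By Theorem A it suffices to treat $\theta$ and $\sigma$.

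Let $G$ be the double cover used in the proof of Theorem B. Consider the category whose objects are those of $\CF^c$ and whose morphisms from $P$ to $Q$ are the cosets $yZ(P)$, where $y\in G$ and $yPy^{-1}\leq Q$. Since $C_G(P)=Z(P)\times\la\nu\ra$, this category is a central extension of $\CF^c$ by $\la\nu\ra\cong\{\pm1\}$. Its class restricts to $\theta$.

Now let $w\in\{p,p+1\}$. By the proof of Lemma \ref{lem:sigma}, the class $\sigma_A$ is represented by a normalized cocycle $\omega$ on $W$ which is identically $1$ on $N_W(\la x\ra)$. A morphism of $\CF^c$ with source $A$ or $S$ has target $A$ or $S$, and it restricts on $A$ to an element of $W$. For composable morphisms $\varphi\colon P\to Q$ and $\psi\colon Q\to R$ in $\CF^c$, put
\[
\widehat\omega(\psi,\varphi)=
\begin{cases}
\omega(\psi|_A,\varphi|_A)&\text{if $P\in\{A,S\}$,}\\
1&\text{otherwise.}
\end{cases}
\]
By the choice of $\omega$, this value is $1$ unless $P=A$. For three composable morphisms starting at $A$, the cocycle identity for $\widehat\omega$ is that for $\omega$. For three starting at any other object, all four terms are $1$, because no other object of $\CF^c$ maps to $A$. So $\widehat\omega$ is a cocycle on $\CF^c$, and its class restricts to $\sigma$.
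\end{exm}

\end{document}
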